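\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}

\begin{document}
\title{Internal Modes and Discrete Spectra of Spatial Optical Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A self-trapped beam in a non-Kerr medium is not a rigid object. Apart from the neutral modes that shift its position and phase, {\em a spatial optical soliton} may carry {\em internal modes}, i.e. localized oscillations with frequencies in the gap of the radiation spectrum. It may also possess an exponentially growing {\em instability mode}. Together they form {\em the discrete spectrum} of the soliton, which governs the long-term evolution of a perturbed beam.

For the (1+1)-dimensional generalized nonlinear Schr\"odinger (NLS) equation, the unstable part of this spectrum is described by {\em the Vakhitov-Kolokolov criterion}~\cite{VK,GSS}: an instability mode exists when the power $P$ decreases with the propagation constant $\beta$. Kivshar and Sukhorukov~\cite{KS}, building on Refs.~\cite{KPCP,PKA}, traced this instability to an internal mode that detaches from the continuum, crosses the gap, and collides with the neutral mode. They described the birth of the mode by perturbation theory near the Kerr limit, and followed it to finite amplitudes numerically for one model.

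Rigorous results on internal modes have since been obtained in several regimes. For pure power nonlinearities, Chang {\em et al.}~\cite{CGNT} counted and estimated the eigenvalues by means of exactly solvable potentials, and Coles and Gustafson~\cite{CG} studied the edge bifurcation near the cubic power. The collision with the neutral mode was analyzed by Comech and Pelinovsky~\cite{CP}. Martel~\cite{M1,M2} and Rialland~\cite{R1,R2} gave conditions for the absence, or for the existence and uniqueness, of an internal mode in near-cubic models, in the case of {\em small solitons}. Very recently, eigenvalues embedded in the continuum were excluded for wide classes of models~\cite{CGP,Kim}. For a general nonlinearity and a finite amplitude, however, the content of the gap is usually taken as a hypothesis (see the review~\cite{Germain}).

It is then natural to ask {\em which discrete spectra are possible at all}. For kinks of Klein-Gordon models the linear problem involves a single Schr\"odinger operator, and a nonlinearity can be read off from its ground state~\cite{Vach,OB}. For NLS solitons there are two coupled operators whose potentials are tied to the same profile, so that this recipe does not apply. Flat-top solitons are known to support many sound-like modes~\cite{droplet}, but, to our knowledge, the attainable sets of frequencies have not been determined.

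In this paper, we give {\em a complete description of the possible discrete spectra}. First of all, we show that the squares of the nonzero discrete eigenvalues form a finite set below $\beta^2$ with at most one negative element, and that the internal modes of a stable soliton are nondegenerate. Next, we turn the perturbative criterion for an internal mode into a sufficient condition valid {\em at any amplitude}, and we prove the scenario of Ref.~\cite{KS} for a class of media that includes all focusing sums of cubic and higher powers. The final part contains our main result: {\em every} finite set of nonzero numbers below $\beta^2$ with at most one negative element is exactly the spectrum of a soliton in a medium with {\em a polynomial nonlinearity}. Thus, the Vakhitov-Kolokolov count is the only universal restriction on the location of the eigenvalues.

\section{Linear eigenvalue problem}\label{sec:linear}

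\subsection{Model and its factorization}

We consider the equation
\begin{equation}\label{NLS}
 i\frac{\partial\psi}{\partial z}+\frac{\partial^2\psi}{\partial x^2}+F(|\psi|^2)\psi=0,
\end{equation}
where the real function $F(I)$ is smooth for $I>0$, continuously differentiable up to $I=0$, and $F(0)=0$. Let $G(I)=\int_0^IF$. A soliton $\psi=\Phi(x)e^{i\beta z}$ with $\beta>0$ exists if and only if the equation $G(I)=\beta I$ has a smallest positive root $I_0$ and $F(I_0)>\beta$~\cite{BL}. The profile is even and positive, it decreases for $x>0$, and $\Phi^2(0)=I_0$. Its power is $P(\beta)=\int\Phi^2dx$.

Small perturbations obey the eigenvalue problem~\cite{KS}
\begin{equation}\label{evp}
 L_0w=\lambda v,\qquad L_1v=\lambda w,
\end{equation}
where $L_0=-\partial_x^2+\beta-F$ and $L_1=L_0-2IF'$. Here and below, functions of $I$ are evaluated at $I=\Phi^2(x)$. The continuous spectrum consists of real $\lambda$ with $|\lambda|\ge\beta$. We denote by $\Sigma$ {\em the set of the values $\lambda^2$ for all nonzero eigenvalues outside the continuous spectrum}. Its positive elements describe internal modes, and its negative elements describe instability modes.

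The function $a=-\Phi'/\Phi$ is odd and positive for $x>0$, with $a'(0)>0$ and $a(+\infty)=\sqrt\beta$. The stationary equation and its first integral give
\begin{equation}\label{aid}
 a^2=\beta-G/I,\qquad a'=F-G/I,\qquad a''=2a(a'-IF').
\end{equation}
With $S=\partial_x+a$ and $S^\dagger=-\partial_x+a$, we have $L_0=S^\dagger S$ and $L_1=-\partial_x^2+a^2-3a'+a''/a$. For $\lambda\ne0$, the substitution $f=Sw$, with the inverse $v=\lambda^{-1}S^\dagger f$, $w=\lambda^{-1}L_1v$, reduces Eq.~(\ref{evp}) to the self-adjoint problem $Kf=\lambda^2f$, where
\begin{equation}\label{K}
 K=SL_1S^\dagger=\partial_x^4-\partial_x\Big(2a^2+\frac{a''}{a}\Big)\partial_x+a^4-3(aa')'.
\end{equation}
The right-hand side does not change under $a\to-a$. Therefore $K=S^\dagger M_-S$, where
\begin{equation}\label{M}
 M_\pm=-\partial_x^2+W_\pm,\qquad W_+=a^2+a',\qquad W_-=a^2+3a'+\frac{a''}{a},
\end{equation}
and $M_+=SS^\dagger$. By Eq.~(\ref{aid}), $W_\pm=\beta+V_\pm$ with exponentially decaying potentials
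\begin{equation}\label{V}
 V_+=F-2G/I,\qquad V_-=5F-6G/I-2IF'.
\end{equation}
This factorization is due to Chang {\em et al.}~\cite{CGNT} for pure powers, and it was extended to other nonlinearities in Refs.~\cite{M1,R1}. We will also use the following relations for $R=1/\Phi$:
\begin{equation}\label{R}
 R'=aR,\qquad R''=W_+R,\qquad R'''=W_-R'.
\end{equation}

Since $1/\Phi$ is not square integrable, $M_+$ is strictly positive. Hence $g=Sf$ is a one-to-one map from the functions $f\in H^2$ orthogonal to the neutral mode $\Phi$ onto $H^1$. For real $g$, the forms $\langle f|Kf\rangle$ and $\langle f|f\rangle$ become, respectively,
\begin{equation}\label{forms}
 \cQ[g]=\int(g'^2+W_-g^2)\,dx,\qquad
 \cN[g]=\langle g|M_+^{-1}g\rangle=\min_{\xi'=g/\Phi}\int\Phi^2\xi^2dx,
\end{equation}
where the minimum is taken over the constant of integration. Let $\mu_1\le\mu_2\le\dots$ be the min-max values of $\cQ/\cN$. The essential spectrum of $K$ is $[\beta^2,\infty)$. Thus $\mu_i\le\beta^2$, and the nonzero $\mu_i<\beta^2$ list the elements of $\Sigma$ with their multiplicities.

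\subsection{Restrictions valid for any nonlinearity}\label{sec:restr}

Every soliton of the model~(\ref{NLS}) has the following properties:
\begin{itemize}
\item[(A1)] $\Sigma$ is a finite subset of $(-\infty,\beta^2)$;
\item[(A2)] $\mu_2>0$, and $\mu_1$ has the same sign as $dP/d\beta$ (both may vanish);
\item[(A3)] if $dP/d\beta\ge0$, all internal modes are nondegenerate.
\end{itemize}
The first two are essentially known, (A2) being the Vakhitov-Kolokolov criterion. We include the short proofs.

Each operator $M_\pm$ has finitely many eigenvalues below $\beta$. If $g$ is orthogonal to all the corresponding eigenfunctions, then $\cQ\ge\beta\|g\|^2\ge\beta^2\cN$. This proves (A1).

By Eq.~(\ref{R}), $y=a/\Phi$ solves $M_-y=0$. This solution is odd, positive for $x>0$, and unbounded, so that $M_-$ is strictly positive on odd functions. The second eigenfunction of $M_-$, if any, is odd, and therefore $\mu_2>0$. Moreover, $\mu_1$ has the sign of the bottom of the spectrum of $M_-$. To find it, we differentiate the first integral in $\beta$ and obtain $(\Phi_\beta/\Phi')'=1/(2a^2)$. Then the function
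\[
 \zeta=\frac{\Phi\Phi_\beta}{a}+2\int_0^x\Phi\Phi_\beta\,dx'
\]
satisfies $\zeta'=-1/(2y^2)$, so that $y\zeta$ is the even solution of $M_-(y\zeta)=0$. On the half-line, $\zeta$ decreases from $+\infty$ to $\frac12dP/d\beta$. The even solution is thus positive and unbounded, positive and decaying, or sign-changing, according as $dP/d\beta$ is positive, zero, or negative. Sturm's theorem gives (A2).

For (A3), we use a sign argument of the kind that excludes embedded eigenvalues in Ref.~\cite{Kim}. If $Kf=\lambda^2f$, then $g=Sf$ and $u=M_-g/\lambda$ satisfy
\begin{equation}\label{pair}
 M_-g=\lambda u,\qquad M_+u=\lambda g .
\end{equation}
For $0<\lambda<\beta$, the solutions that decay at $+\infty$ form a two-dimensional space, and one of them has $g\sim-u\sim\exp(-\sqrt{\beta+\lambda}\,x)$. If the eigenvalue were degenerate, this solution would be an eigenfunction. Let $(x_*,\infty)$, with $x_*\ge-\infty$, be the maximal interval on which $g>0>u$. Either $g$ or $u$ vanishes at $x_*$. For the restriction of that function to the interval, the quadratic form of $M_-$ or $M_+$, respectively, equals $\lambda\int_{x_*}^\infty gu\,dx<0$. This is impossible, because both operators are nonnegative for $dP/d\beta\ge0$.

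\section{Soliton internal modes at arbitrary amplitude}\label{sec:imode}

\subsection{Existence and uniqueness of the mode}

We measure the deviation from the Kerr law by the functions
\begin{equation}\label{HB}
 H(I)=\frac{G}{I^2},\qquad B(I)=IF'-3F+\frac{4G}{I}=I\,\frac{d^2H}{d(\ln I)^2}.
\end{equation}
They are related to the potentials~(\ref{V}) by $V_+=I^2H'$ and $V_++V_-=-2B$. The integral of $B$ is the quantity whose sign decides the existence of an internal mode for small solitons in Refs.~\cite{R1,R2}. The following statements require no small parameter:
\begin{itemize}
\item[(B1)] Let $F$ be nonlinear on $[0,I_0]$, and let $\int B\,dx\ge0$. Then $-\partial_x^2-B$ has a lowest eigenvalue $-\kappa^2<0$, and $\mu_1<\beta^2$. If $dP/d\beta>0$, the soliton has an internal mode of frequency $\lambda\le\beta-\kappa^2$.
\item[(B2)] Let $H$ be nonnegative and nondecreasing on $(0,I_0]$. Then there is at most one pair $\pm\lambda$ of nonzero discrete eigenvalues. They are simple, and the mode is even.
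\item[(B3)] Let $H$ be nonnegative, nonconstant, and {\em convex in $\ln I$} on $(0,I_0]$. Then the soliton has {\em exactly one internal mode} if $dP/d\beta>0$, {\em exactly one instability mode and no internal mode} if $dP/d\beta<0$, and $\Sigma$ is empty if $dP/d\beta=0$. In all cases, Eq.~(\ref{evp}) has no nonzero bounded solution at the edges $\lambda=\pm\beta$.
\end{itemize}

To prove (B1), we note that $H$ is bounded near $I=0$, so that $B\equiv0$ would make $H$ constant and $F$ linear. By Simon's theorem~\cite{Simon}, a one-dimensional Schr\"odinger operator with a nonzero, exponentially decaying potential of nonpositive integral has a negative eigenvalue. Let $g_1$ be the normalized ground state of $-\partial_x^2-B$, and let $q_\pm=\langle g_1|M_\pm g_1\rangle$. Then $q_+>0$ and $q_++q_-=2(\beta-\kappa^2)$. If $q_-\le0$, we have $\mu_1\le0$. Otherwise $\beta-\kappa^2>0$, and the Schwarz inequality $\cN[g_1]\ge1/q_+$ gives
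\[
 \mu_1\le q_-q_+\le(\beta-\kappa^2)^2 .
\]
Together with (A2), this proves (B1).

Under the conditions of (B2), $V_+\ge0$, so that $\cN[g]\le\|g\|^2/\beta$. Next, Eqs.~(\ref{aid}) and~(\ref{V}) give
\[
 -a''+V_-a=(3F-4G/I)\,a,\qquad 3F-4G/I=2IH+3I^2H'\ge0 .
\]
For any bounded $g$ with $g'\in L^2$ and $g(0)=0$, integration by parts on each half-line then yields
\begin{equation}\label{hardy}
 \int(g'^2+V_-g^2)\,dx=\int\Big[\Big(g'-\frac{a'}{a}g\Big)^2+\Big(3F-\frac{4G}{I}\Big)g^2\Big]dx\ge0 .
\end{equation}
The boundary terms $a'g^2/a$ vanish, since $g^2=o(|x|)$ at the origin and $a'\to0$ at infinity. Thus $\cQ\ge\beta^2\cN$ on the subspace $g(0)=0$, which has codimension one and contains all odd functions. Hence $\mu_2=\beta^2$, and (B2) follows.

In the case (B3), $B\ge0$. Also, $H$ is nondecreasing, because it is convex in $\ln I$ and bounded as $\ln I\to-\infty$. Therefore $\mu_1<\mu_2=\beta^2$, and the count follows from (A2).

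It remains to consider the edge. A bounded solution of Eq.~(\ref{evp}) at $\lambda=\beta$ has bounded first and second derivatives. It produces $f=Sw$, $g=Sf=2af-\beta v$, and $u=M_-g/\beta$, which give a bounded solution of Eq.~(\ref{pair}). This solution is nonzero, since $g=0$ implies successively $f=0$, $v=0$, and $w=0$. The sum and the difference of Eqs.~(\ref{pair}) show that $g'$, $u'$, and $g-u$ decay exponentially. Consequently, $(g,u)$ belongs to the kernel of the form
\[
 \cE[g,u]=\int\big[g'^2+V_-g^2+u'^2+V_+u^2+\beta(g-u)^2\big]dx,
\]
defined on bounded pairs with $g',u',g-u\in L^2$. By Eq.~(\ref{hardy}), $\cE$ is strictly positive on nonzero pairs with $g(0)=0$, so that our solution has $g(0)\ne0$. Subtracting a multiple of it from the pair $(g_1,g_1)$, we make the first component vanish at the origin without changing the value $\cE[g_1,g_1]=-2\kappa^2<0$. This contradiction completes the proof.

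\subsection{Example: focusing power-law nonlinearities}

For $F=\sum_jc_jI^{\sigma_j}$ with $c_j>0$ and $\sigma_j\ge1$, the function $H=\sum_jc_jI^{\sigma_j-1}/(\sigma_j+1)$ is convex in $\ln I$. Unless $F$ is the Kerr law, (B3) applies for {\em all} $\beta>0$.

In particular, this covers the model $F=I+\epsilon I^3$ with $\epsilon>0$ of Ref.~\cite{KS}, for which $dP/d\beta$ changes sign once, from positive to negative, at some $\beta_{\rm cr}$~\cite{KLT}. The eigenvalue $\mu_1$ depends continuously on $\beta$. It describes the only internal mode for $0<\beta<\beta_{\rm cr}$, it never returns to the continuum, and it passes through zero to become the only instability mode for $\beta>\beta_{\rm cr}$. For small $\beta$, we have $B=\epsilon I^3$ and $\kappa\approx\frac12\int B\,dx\approx\frac{64}{15}\epsilon\beta^{5/2}$. The bound in (B1) then reproduces the asymptotic frequency $\beta[1-(64\epsilon/15)^2\beta^4]$ given in Ref.~\cite{KS}.

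\section{Solitons with a prescribed spectrum}\label{sec:inverse}

\subsection{Main result and general remarks}

We now show that the restrictions of Sec.~\ref{sec:restr} cannot be strengthened:
\begin{itemize}
\item[(C)] {\em Let $\beta>0$, and let $\sigma_1<\dots<\sigma_k<\beta^2$ be any nonzero numbers, at most one of them negative. Then there is a real polynomial $F(I)=I+c_2I^2+\dots+c_dI^d$ for which Eq.~(\ref{NLS}) has a soliton with the propagation constant $\beta$ and
\[
 \Sigma=\{\sigma_1,\dots,\sigma_k\}.
\]
All these eigenvalues are simple, and $dP/d\beta\ne0$.}
\end{itemize}

For $k=0$ we take $F=I$, for which $V_\pm=0$, so we assume $k\ge1$. A rescaling of $x$, $z$, and $\psi$ reduces the problem to $\beta=1$ and $F'(0)>0$.

The soliton to be constructed has a long flat top with two Kerr-type tails. In the language of fluids, the top is almost incompressible, except at a few narrow soft spots that act as springs between rigid blocks. Its small oscillations reduce to those of a string with point masses, whose spectrum can be prescribed. The proof must also show that the tails add no eigenvalues, even near the edge of the continuum, and that the approximate eigenvalues can be made exact.

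We let the parameter $\theta=(\nu_1,\dots,\nu_k)$ range over the closed cube $|\nu_i-\sigma_i|\le\delta$. Here $\delta>0$ is so small that the ordering, the signs, and the inequality $\nu_k<1$ are preserved. If $k$ is even, we append the number $\nu_{k+1}=2$. In either case, we have an odd number $2n+1$ of values $\nu_i$.

\subsection{String with point masses}

Consider a symmetric string on $[-1,1]$, with masses $m_j=m_{-j}$ at the interior points $p_j=-p_{-j}$, $|j|\le n$:
\begin{equation}\label{string}
 -U''=\mu\sum_jm_jU(p_j)\,\delta(p-p_j),\qquad U(\pm1)=0 .
\end{equation}
Let $\Gamma(p,q)=\frac12(1+p)(1-q)$, for $p\le q$, be its symmetric Green function. The substitution $U=\sum_jt_j\Gamma(p,p_j)$ shows that the eigenvalues are the min-max values of $\cQ_0/\cN_0$, where
\begin{equation}\label{forms0}
 \cQ_0[t]=\sum_j\frac{t_j^2}{m_j},\qquad \cN_0[t]=\sum_{i,j}\Gamma(p_i,p_j)t_it_j ,
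\end{equation}
and $\cN_0$ is positive definite. We claim that {\em there is such a string with the eigenvalues $\nu_1,\dots,\nu_{2n+1}$, with $m_j>0$ for $j\ne0$ and $m_0\ne0$, which depends continuously on $\theta$}.

We use the theorem of Stieltjes (see Ref.~\cite{GK}, Supplement II). For any $0<\alpha_1<\dots<\alpha_n$ and $A_j>0$, there are unique positive masses $m_j$ and points $0<p_1<\dots<p_n<1$ such that the solution on the half-string with $U(1)=0$ satisfies
\[
 Z(\mu)\equiv-\frac{U'(+0)}{U(0)}=1-\sum_{j=1}^n\frac{A_j\mu}{\alpha_j-\mu}.
\]
The masses and distances are the coefficients of a continued fraction for $1/Z$, and they depend continuously on the data. The odd modes of the whole string correspond to the poles of $Z$, and the even modes to the zeros of $Z-m_0\mu/2$.

We set $\alpha_j=\nu_{2j}$ if $\nu_1>0$, and $\alpha_j=\nu_{2j+1}$ if $\nu_1<0$. Let ${\cal V}$ be the set of the remaining $n+1$ numbers. In both cases, exactly $j$ positive elements of ${\cal V}$ lie below $\alpha_j$. In the partial fraction expansion
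\[
 \frac{\prod_{\nu\in{\cal V}}(1-\mu/\nu)}{\prod_j(1-\mu/\alpha_j)}=1-\frac{m_0\mu}{2}-\sum_j\frac{A_j\mu}{\alpha_j-\mu},
\]
the coefficients are
\[
 m_0=\frac{2\prod_j\alpha_j}{\prod_{\nu\in{\cal V}}\nu},\qquad
 A_j=-\frac{\prod_{\nu\in{\cal V}}(1-\alpha_j/\nu)}{\prod_{i\ne j}(1-\alpha_j/\alpha_i)} .
\]
The last numerator has $j$ negative factors, and the denominator has $j-1$. Thus $A_j>0$, and the claim follows. An instability corresponds to {\em a negative central mass}.

\subsection{Construction of the medium}

Let $\ell$ be a large parameter, the half-width of the flat top. Below, the positive constants $c$ and $C$, and the quantities $o(1)$ as $\ell\to\infty$, are uniform in $\theta$ and in the trial functions.

{\em Soft spots.} Fix a smooth, positive, even function $\varphi(\tau)$ with $\int\varphi\,d\tau=1$, proportional to $e^{-|\tau|}$ for $|\tau|\ge1$. Put $\omega=\int\varphi^2d\tau$ and $Y=\varphi''/\varphi$. Then $Y=1$ for $|\tau|\ge1$, and $-\partial_\tau^2+Y$ has the isolated lowest eigenvalue zero. Fix also an even smooth cutoff $0\le\rho\le1$, equal to one on $[-1,1]$ and supported in $[-2,2]$. With $x_j=\ell p_j$, we define for $|x|\le\ell$
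\begin{equation}\label{W0}
 W_0(x)=\ell^4+\sum_j\Big\{\ell^4\big[Y(\ell^2(x-x_j))-1\big]+\frac{\rho(x-x_j)}{\omega\ell m_j}\Big\}.
\end{equation}
Outside the intervals $J_j=[x_j-1,x_j+1]$, we have $W_0\ge\ell^4/2$.

On $J_j$, the Neumann problem for $-\partial_x^2+W_0$ is a shifted and rescaled truncation of $-\partial_\tau^2+Y$ to $|\tau|\le\ell^2$. Up to exponentially small errors, its lowest eigenvalue is $1/(\omega\ell m_j)$, and its positive ground state is $\varphi_j=\ell^{3/2}\varphi(\ell^2(x-x_j))$. The other eigenvalues exceed $c\ell^4$. We normalize the exact ground state by $\int\varphi_j\,dx=\ell^{-1/2}$, so that $\|\varphi_j\|^2=\omega\ell[1+o(1)]$, and we extend it by zero.

Any $g\in H^1$ can be decomposed on $[-\ell,\ell]$ as
\[
 g=\sum_jt_j\varphi_j+r,\qquad \langle\varphi_j|r\rangle=0 .
\]
We apply the above spectral bounds on each $J_j$. On the rest of $[-\ell,\ell]$ we use $W_0\ge\ell^4/2$, together with the trace inequality on the two end intervals of unit length. This gives
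\begin{equation}\label{core}
 \int_{-\ell}^{\ell}(g'^2+W_0g^2)\,dx\ge\cQ_0[t]-o(1)|t|^2+c\ell^4\|r\|^2+g^2(\ell)+g^2(-\ell).
\end{equation}
For odd $g$ we have $t_0=0$, so that the form is strictly positive. Therefore the solution of $y''=W_0y$ with $y(0)=0$ and $y'(0)=1$ is positive on $(0,\ell]$.

{\em Profile and nonlinearity.} Keeping $\ell$ fixed, we take a small $h>0$ and set $b=\ell+h$. We extend $W_0$ to a smooth even function $W$, independent of $\theta$ for $|x|\ge\ell$, such that
\[
 W\ge1\ \ \mbox{on }[\ell,b],\qquad \int_\ell^bW\,dx\ge\frac1h,\qquad W=1\ \ \mbox{for }x\ge b,
\]
and we continue $y$ as an odd solution of $y''=Wy$. On $[\ell,b]$, the function $y$ is convex, and $y\ge y(\ell)/2$ for small $h$. Hence $y'(b)\ge y'(\ell)+y(\ell)/(2h)\to\infty$, while $y\le y(\ell)+hy'(b)$. It follows that
\begin{equation}\label{small}
 \max_{[0,b]}y\,/\,y'(b)\to0\quad\mbox{as }h\to0,
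\end{equation}
uniformly in $\theta$, and that $y>0$ for all $x>0$.

Guided by Eq.~(\ref{R}), we put
\begin{equation}\label{design}
 R(x)=y'(b)-\int_{|x|}^by\,dx',\qquad \Phi=\frac{R(0)}{R},\qquad F(\Phi^2)=1+\frac{R''}{R}-2\Big(\frac{R'}{R}\Big)^2 .
\end{equation}
By Eq.~(\ref{small}), $R>0$, and $R/R(0)\to1$ uniformly on $[0,b]$. Since $R'=y>0$ for $x>0$, the last formula defines a function $F$ on $(0,1]$. Its right-hand side equals $1-\Phi''/\Phi$. Thus $\Phi$ is a soliton with $\beta=1$ and $I_0=1$, and $W_-=W$ by Eq.~(\ref{R}).

The function $R''-R$ vanishes at $x=b$, and its derivative is $(W-1)y$. Hence $R''\le R$ on $[\ell,b]$, and so $F\le2$ there. For $x\ge b$, with $\gamma=y(b)/y'(b)\to0$, we find
\[
 R=R(b)[\cosh(x-b)+\gamma\sinh(x-b)],\qquad F=2(1-\gamma^2)\frac{R^2(b)}{R^2}\le2\sech^2(x-b).
\]
In particular, $F$ is linear near $I=0$, with a positive slope. Moreover, the relation $2IF'=a^2+5a'-W$ shows that $F\in C^1[0,1]$, and that it depends continuously on $\theta$ in this norm. We also have $F(1)=1+a'(0)>1$.

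Let $s=\max(|x|-\ell,0)$ and $\eta=\ell^{-2}$. For small $h$, the following bounds hold for all $\theta$, even with $\eta/2$ in place of $\eta$:
\begin{equation}\label{hyp}
 \begin{array}{ll}
 |\Phi\cosh s-1|\le\eta & \mbox{for all }x,\\[4pt]
 |W_--W_0|\le\eta & \mbox{for }|x|\le\ell,\\[4pt]
 W_-\ge1-\eta e^{-2s},\quad F\le2\sech^2s+\eta e^{-2s}\quad & \mbox{for }|x|\ge\ell .
 \end{array}
\end{equation}

{\em Polynomial nonlinearity.} With $\ell$ and $h$ fixed, we continue $F$ linearly to a $C^1$ function on $[0,2]$, and we take its Bernstein polynomial $F_d$ of degree $d$. This polynomial vanishes at zero and depends continuously on $\theta$. It converges to $F$ in $C^1[0,2]$, uniformly on the compact cube.

Since $I_0=1$ is a simple root of $G(I)=I$, the medium $F_d$ has a soliton $\Phi_d$ with $\beta=1$, and $\Phi_d\to\Phi$ on bounded intervals. In the tails, $(\ln\Phi_d)'=\mp1+O(\Phi_d^2)$ uniformly in $d$, so that $\Phi_d/\Phi\to1$ uniformly on the whole line. The continuous functions $F_d/I$ and $V_{-,d}/I$ also converge uniformly in $I$. The changes in $F(\Phi^2)$ and $W_-$ are therefore bounded by $\Phi^2\le Ce^{-2s}$ times a factor that tends to zero as $d\to\infty$.

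We choose $d$ so large that Eqs.~(\ref{hyp}) hold for $F_d$, and $F_d'(0)>0$, for all $\theta$. From now on, we work with this polynomial medium and drop the index $d$.

\subsection{Spectrum of the flat-top soliton}

For $g\in H^1$, let
\[
 E=|t|^2+\ell^4\|r\|^2,\qquad D=g^2(\ell)+g^2(-\ell)+\int_{|x|>\ell}g'^2dx,\qquad T=\int_{|x|>\ell}g^2dx .
\]
In the tails, $g^2\le D(1+s)$. On the top, $\eta\int g^2dx\le C\eta(\ell|t|^2+\|r\|^2)$. Hence Eqs.~(\ref{core}) and~(\ref{hyp}) give
\begin{equation}\label{Qest}
 \cQ[g]\ge\cQ_0[t]-o(1)|t|^2+c\ell^4\|r\|^2+[1-o(1)]D+T .
\end{equation}

To estimate $\cN$, let $\xi$ be the primitive of $g/\Phi$ with zero mean on $[-\ell,\ell]$. Let $\xi_0$ be the step function with zero mean and with the jumps $\ell^{-1/2}t_j$ at $x_j$. Direct integration gives $\int_{-\ell}^\ell\xi_0^2dx=\cN_0[t]$.

The primitive of $\varphi_j/\Phi$ differs from a step of height $\ell^{-1/2}$ by $O(\ell^{-1/2})$ on $J_j$, and by $O(\eta\ell^{-1/2})$ elsewhere. The primitive of $r/\Phi$ is bounded by $C\ell^{1/2}\|r\|$. Therefore
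\begin{equation}\label{xi}
 \|\xi-\xi_0\|_{L^2(-\ell,\ell)}+|\xi(\ell)|+|\xi(-\ell)|\le C\big(\ell^{-1/2}|t|+\ell\|r\|\big)=o(1)\sqrt E ,
\end{equation}
and $\int_{-\ell}^\ell\Phi^2\xi^2dx=\cN_0[t]+o(1)E$. Since $\Phi\ge1-\eta$ on the top and $\xi$ has zero mean there, Eq.~(\ref{forms}) also gives $\cN\ge\cN_0-o(1)E$.

For the upper bound, it is essential that $T$ enter with the coefficient exactly one, because we need to reach the edge $\mu=1$. On the right tail, we put
\[
 f=\Phi\,[\xi-\xi(\ell)]=\Phi(x)\int_\ell^x\frac{g}{\Phi}\,dx' .
\]
Since $\Phi(x)/\Phi(x')\le Ce^{-(x-x')}$ for $x\ge x'\ge\ell$, we have $f\in H^1(\ell,\infty)$ and $f^2\le CD(1+s)$. In addition, $f(\ell)=0$ and $Sf=g$. The operator $-\partial_s^2-2\sech^2s$ with the Dirichlet condition at $s=0$ is nonnegative, because it has the positive zero-energy solution $\tanh s$. Thus Eq.~(\ref{hyp}) yields
\[
 \int_\ell^\infty g^2dx=\int_\ell^\infty\big[f'^2+(1-F)f^2\big]dx\ge\int_\ell^\infty f^2dx-C\eta D .
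\]
Using $\Phi\xi=f+\xi(\ell)\Phi$ and Eq.~(\ref{xi}), we obtain
\[
 \int_\ell^\infty\Phi^2\xi^2dx\le\int_\ell^\infty f^2dx+C|\xi(\ell)|\sqrt D+C\xi^2(\ell)\le\int_\ell^\infty g^2dx+o(1)(E+D).
\]
The left tail is treated in the same way, and we arrive at
\begin{equation}\label{Nest}
 \cN_0[t]-o(1)E\le\cN[g]\le\cN_0[t]+T+o(1)(E+D).
\end{equation}

Now we combine Eqs.~(\ref{Qest}) and~(\ref{Nest}). The errors containing $\ell^4\|r\|^2$ and $D$ are absorbed by the positive terms of Eq.~(\ref{Qest}). For large $\ell$, uniformly in $\sigma_1-2\delta\le\mu\le1$, we find
\begin{equation}\label{key}
 \cQ[g]-\mu\cN[g]\ge\cQ_0[t]-\mu\cN_0[t]-o(1)|t|^2 .
\end{equation}

Let $t$ belong to the span of the string eigenvectors with the indices $i,\dots,2n+1$. This imposes $i-1$ linear conditions on $g$, and it gives $\cQ_0\ge\nu_i\cN_0$. For $i\le k$, we take $\mu=\nu_i-\delta$ in Eq.~(\ref{key}). Since $\cN_0\ge c|t|^2$, we conclude that $\mu_i\ge\nu_i-\delta$. For $i=k+1$, either $t=0$ (odd $k$) or $\cQ_0\ge2\cN_0$ (even $k$). Taking $\mu=1$, we conclude that $\mu_{k+1}=1$.

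For the opposite bound, we use the trial functions $g=\sum_jt_j\rho(3(x-x_j))\varphi_j$. The cutoff causes only exponentially small errors, and $D=T=0$. By Eqs.~(\ref{hyp}) and~(\ref{Nest}), $\cQ=\cQ_0+o(1)|t|^2$ and $\cN=\cN_0+o(1)|t|^2$. Hence $\mu_i\le\nu_i+o(1)$. We can therefore fix $\ell$, together with the corresponding $h$ and $d$, so that on the whole cube
\begin{equation}\label{approx}
 |\mu_i(\theta)-\nu_i|\le\delta\quad(1\le i\le k),\qquad \mu_{k+1}(\theta)=1 .
\end{equation}

Finally, we make the eigenvalues exact. The coefficients of the operator~(\ref{K}) depend continuously on $\theta$ in the uniform norm, and so the $\mu_i(\theta)$ are continuous. By Eq.~(\ref{approx}), the map $\nu_i\mapsto\sigma_i+\nu_i-\mu_i(\theta)$ takes the cube into itself. Brouwer's theorem provides a fixed point, at which $\mu_i=\sigma_i$ for all $i\le k$. There are no other eigenvalues below the edge, because $\mu_{k+1}=1$. The eigenvalues are simple, because the $\sigma_i$ are distinct. Since $\mu_1\ne0$, property (A2) gives $dP/d\beta\ne0$. This completes the proof of (C).

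\section{Concluding remarks}

We have characterized the discrete spectra of (1+1)-dimensional NLS solitons. A set of nonzero numbers occurs as the set of squared discrete eigenvalues if and only if it is finite, lies below $\beta^2$, and has at most one negative element. For solitons with $dP/d\beta>0$, the description includes the multiplicities, since their internal modes are always nondegenerate.

In particular, a stable soliton may carry any number of internal modes with arbitrarily chosen frequencies. These may satisfy exact resonance relations, such as $\lambda_2=2\lambda_1$ or $2\lambda_1=\beta$. An unstable soliton may combine any such frequencies with any growth rate. Thus, even for polynomial media, the sign of $dP/d\beta$ implies none of the usual assumptions on the number or the nonresonance of internal modes.

In contrast, when $G/I^2$ is nonnegative, nonconstant, and convex in $\ln I$, the slope of the power determines the structure of the discrete spectrum completely. In these media, the scenario of Ref.~\cite{KS}, in which a single internal mode turns into the instability mode, holds at all amplitudes.

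Our results concern the linearized problem, and they do not address the radiative damping of the modes. The polynomials of Sec.~\ref{sec:inverse} are not monotonic, and we have no estimate of their degree. It remains open which spectra are possible for purely self-focusing media, with $F'\ge0$, and whether an unstable soliton can have a degenerate internal mode.

\end{document}
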